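\documentclass[12pt,fleqn]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fc}{\mathfrak c}
\newcommand{\btu}{\bigtriangleup}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\ult}{{\rm ult}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\er}{\mathbb R}

\title{Remainders of smooth compactifications of $\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

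\begin{document}

\begin{abstract}
A compactification $\gamma\omega$ of the discrete space $\omega$ is called smooth if the natural copy of $c_0$ is complemented in $C(\gamma\omega)$.
We prove that, for a compact space $K$, the Banach space $C(K)$ embeds into $\ell_\infty$ if and only if $K\times 2^{\fc}$ is coabsolute with the remainder of a smooth compactification.
The corresponding extension operator can be chosen of norm arbitrarily close to $1$. In general the norm cannot be made equal to $1$, and $\fc$ cannot be replaced by a smaller cardinal.

As a consequence we obtain a smooth compactification such that every measure of Maharam type less than $\fc$ on its remainder has nowhere dense support. These results need no additional set-theoretic axioms.
\end{abstract}

\maketitle

\section{Introduction}

Given a compactification $\gamma\omega$ of the discrete space $\omega$, the continuous functions that vanish on the remainder $\gamma\omega\sm\omega$ form a copy of $c_0$ in $C(\gamma\omega)$.
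By Sobczyk's theorem \cite{So41} this copy is complemented when $\gamma\omega$ is metrizable, and by Phillips' theorem \cite{Ph40} it is not complemented when $\gamma\omega=\beta\omega$.
Drygier and Plebanek \cite{DP17} studied what happens between these extremes. We follow their terminology (in \cite{MP18} the word {\em tame} is used instead).

\begin{mydef}
A compactification $\gamma\omega$ is {\em smooth} if the above copy of $c_0$ is complemented in $C(\gamma\omega)$.
A compact space is a {\em smooth remainder} if it is homeomorphic to the remainder of some smooth compactification.
\end{mydef}

It is shown in \cite{DP17} that a smooth and a non-smooth compactification can have the same separable remainder. Smoothness does, however, restrict the remainder: by an observation of Kubi\'s, see \cite[Section 5]{DP17}, a smooth remainder carries a strictly positive measure. This suggests the following problem.

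\begin{question}\label{question}
Which compact spaces are smooth remainders? How far from being separable can they be?
\end{question}

Drygier and Plebanek \cite[Theorem 6.1]{DP17} built a nonseparable smooth remainder under the continuum hypothesis. Borodulin-Nadzieja and Inamdar \cite{BI17} then found one in ZFC, using an algebra defined by slaloms; see also Borodulin-Nadzieja and \.Zuchowski \cite{BZ16} for nonseparable remainders supporting measures.
To put these examples in perspective, consider the following properties of a compact space $K$:
\begin{enumerate}[(a)]
\item $K$ is separable;
\item $K$ carries a strictly positive measure of countable Maharam type;
\item $C(K)$ embeds into $\ell_\infty$;
\item $K$ carries a strictly positive measure.
\end{enumerate}
Each is strictly stronger than the next, see \cite{APR14}. In particular, (c) does not imply (b), as shown by Talagrand \cite{Ta80} under CH and by D\v{z}amonja and Plebanek \cite{DzP08} in ZFC.
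The results quoted above say that smooth remainders satisfy (d) and may fail (a). It is easy to see that they satisfy (c), and our purpose is to prove a converse to this fact.

Recall that two compacta are {\em coabsolute} if their algebras of regular open sets are isomorphic, and that $\gamma\omega$ is smooth exactly when there is an extension operator $C(\gamma\omega\sm\omega)\to C(\gamma\omega)$. We prove the following in ZFC.

\begin{enumerate}
\item $C(K)$ embeds into $\ell_\infty$ if and only if $K\times 2^\fc$ is coabsolute with a smooth remainder. For any given $\eps>0$ the extension operator can be required to have norm $<1+\eps$ (Theorem \ref{5:1}).
\item An adequate compactum $L$ is itself a smooth remainder if and only if $C(L)$ embeds into $\ell_\infty$ (Theorem \ref{4:1}).
\item There is a smooth remainder on which every measure of Maharam type $<\fc$ has nowhere dense support (Theorem \ref{6:1}). No remainder carries a measure of type $>\fc$, so (b) fails here by the largest possible margin.
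\item Statement (1) becomes false if $2^\fc$ is replaced by any compact space of $\pi$-weight $<\fc$, or $1+\eps$ by the bound $\le 1$, or ``coabsolute'' by ``homeomorphic'' (Theorem \ref{7:1} and Corollary \ref{7:5}).
\end{enumerate}

Conditions (a)--(d), like the usual chain conditions, pass to coabsolute spaces and to continuous images. By (1), a property of this kind holds for all smooth remainders if and only if it follows from (c). This is the sense in which we answer Question \ref{question}; outside the class of adequate compacta we do not describe smooth remainders up to homeomorphism.

Section \ref{sec:2} collects the standard facts we need. In section \ref{sec:3} we use an inequality for polynomials, which comes from complexity theory \cite{ABK21,AB24}, to produce signed measures of small norm that imitate a Dirac measure exactly on small sets of coordinates. These measures define the extension operators in sections \ref{sec:4} and \ref{sec:5}. The last two sections deal with a single compact space, which gives both (3) and (4).

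\section{Preliminaries}\label{sec:2}

Compact spaces are nonempty and Hausdorff. We write $\cM(K)=C(K)^*$ for the space of signed Radon measures on a compact space $K$, and $\mu(f)$ for $\int f\,{\rm d}\mu$. Measures are finite, and nonnegative unless they are called signed or taken from $\cM(K)$. The {\em Maharam type} of $\mu$ is the density of $L_1(\mu)$. The Stone space of a Boolean algebra $\fA$ is denoted by $\ult(\fA)$, and $\wh a$ is the clopen set given by $a\in\fA$. The phrase ``almost all'' means ``all but finitely many'', and $A\sub^* B$ means that $A\sm B$ is finite.

Let $L=\gamma\omega\sm\omega$. An {\em extension operator} is a bounded linear operator $E\colon C(L)\to C(\gamma\omega)$ with $Ef|L=f$ for all $f$. The formula $Pg=g-E(g|L)$ matches such operators with projections onto $c_0$, which gives the following, see \cite[Section 2]{DP17}.

\begin{lemma}\label{2:1}
A compactification of $\omega$ is smooth if and only if it admits an extension operator.
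\end{lemma}

A continuous surjection $\pi\colon G\to K$ between compacta is {\em irreducible} if every nonempty open subset of $G$ contains $\pi^{-1}(V)$ for some nonempty open $V\sub K$. Then $\pi\times{\rm id}_M$ is irreducible for every compact $M$. Two compacta are coabsolute if and only if they are irreducible images of the same compact space; one can take for it the Stone space of the algebra of regular open sets. Recall also that, for a continuous surjection $G\to K$, every measure on $K$ is the image of a measure on $G$.

\begin{mydef}
A compact space $K$ is {\em approximable} if there are probability measures $\mu_n$ on $K$ such that $\sup_n\mu_n(U)=1$ for every nonempty open $U\sub K$.
\end{mydef}

The next lemma is essentially known, cf.\ M\"agerl and Namioka \cite{MN80} and \cite{Ta80,DzP08}. We include the short argument.

\begin{lemma}\label{2:2}
A compact space $K$ is approximable if and only if $C(K)$ is isomorphic to a subspace of $\ell_\infty$.
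\end{lemma}

\begin{proof}
If $(\mu_n)_n$ is as in the definition then $f\mapsto(\mu_n(f))_n$ is an isometry.

Conversely, let $f\mapsto (\nu_n(f))_n$ be an isomorphic embedding, where $\nu_n\in\cM(K)$. The numbers $b(U)=\sup_n|\nu_n|(U)$, for nonempty open $U$, are bounded and bounded away from zero; in particular $K$ is ccc. Fix $0<\eps<1$ and call $U$ good if $b(V)>(1-\eps)b(U)$ for all nonempty open $V\sub U$. Every nonempty open set has a good subset, namely one on which $b$ is nearly minimal. Hence there is a countable family $\cU$ of good sets with dense union. Given a nonempty open $V$, choose $U\in\cU$ meeting $V$. For some $n$ we have
\[|\nu_n|(V\cap U)>(1-\eps)b(U)\ge(1-\eps)|\nu_n|(U).\]
It remains to collect the normalized nonzero restrictions of the measures $|\nu_n|$ to members of $\cU$, for $\eps=1/2,1/3,\ldots$
\end{proof}

\begin{lemma}\label{2:3}
Every smooth remainder is approximable. Approximability passes to continuous images, to coabsolute spaces, and to products with $2^\kappa$ for $\kappa\le\fc$.
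\end{lemma}

\begin{proof}
An extension operator embeds $C(L)$ into $C(\gamma\omega)\sub\ell_\infty$. Measures witnessing approximability can be pushed forward by any continuous surjection and lifted along an irreducible one. For the product use the measures $\mu_n\otimes\delta_y$, where $y$ runs through a countable dense subset of $2^\kappa$.
\end{proof}

\section{Polynomials and signed measures}\label{sec:3}

We identify points of $2^\Gamma$ with subsets of $\Gamma$. For a finite $s\sub\Gamma$ put $[s]=\{X\sub\Gamma\colon s\sub X\}$, and write $[\xi]$ for $[\{\xi\}]$. A {\em polynomial of degree $\le r$} on $2^\Gamma$ is a linear combination of the functions $\chi_{[s]}$ with $|s|\le r$; its supremum norm on the whole cube is denoted by $\|p\|$. Every function depending on at most $r$ coordinates is such a polynomial.

The following lemma is a form of the bound on fractional block sensitivity in terms of degree, due to Anshu, Ben-David and Kundu \cite[Lemma 28]{ABK21}; for real-valued functions see Agarwal and Ben-David \cite[Section 3.2]{AB24}. The substitution of a Chebyshev polynomial in the proof below is taken from \cite{ABK21}.

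\begin{lemma}\label{3:1}
Let $u$ be a finite set, $\eta>0$, and let $\mu$ be a probability measure on $2^u$ such that $\mu([\xi])\ge1-\eta$ for every $\xi\in u$. Then for every polynomial $p$ of degree $\le r$ on $2^u$
\[|p(u)-\mu(p)|\le 8r^2\eta\|p\|.\]
\end{lemma}

\begin{proof}
Moving a small amount of mass to the point $u$ preserves the hypothesis, so we can assume that $\mu$ has rational weights. Write $\mu=\frac1N\sum_{i<N}\delta_{X_i}$, with $N$ so large that there is an integer $D$ satisfying
\[\tfrac{\pi}{2}\sqrt{\eta N}\le D\le2\sqrt{\eta N}.\]
Every set $J_\xi=\{i<N\colon\xi\notin X_i\}$ has at most $\eta N$ elements. Let $T_D$ be the Chebyshev polynomial, $T_D(\cos x)=\cos Dx$, and put
\[Q(z)=\tfrac12+\tfrac12\,T_D\big(1-z(1-\cos(\pi/D))\big).\]
Then $Q(0)=1$ and $Q(1)=0$. Since $\eta N(1-\cos(\pi/D))\le\eta N\pi^2/(2D^2)\le2$, we have $0\le Q\le1$ on $[0,\eta N]$.

Regard $p$ as a multilinear polynomial on $[0,1]^u$; it is still bounded by $\|p\|$. Hence
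\[F(y)=p\Big(\Big(Q\Big(\sum_{i\in J_\xi}y_i\Big)\Big)_{\xi\in u}\Big),\qquad y\in\{0,1\}^N,\]
is a polynomial of degree $\le rD$ with $|F|\le\|p\|$. Moreover, $F(0)=p(u)$ and $F(e_i)=p(X_i)$ for the unit vectors $e_i$.

For $t\in[0,1]$ let $h(t)$ be the expectation of $F(y)$, where the $y_i$ are independent and equal to $1$ with probability $t$. Then $h$ is a polynomial in $t$ of degree $\le rD$, $|h|\le\|p\|$ on $[0,1]$, and
\[h'(0)=\sum_{i<N}\big(F(e_i)-F(0)\big)=N\big(\mu(p)-p(u)\big).\]
Markov's inequality for the derivative of a polynomial on $[0,1]$ gives $|h'(0)|\le2(rD)^2\|p\|\le8r^2\eta N\|p\|$, as required.
\end{proof}

A compact space $L\sub2^\Gamma$ is {\em adequate} if all subsets of members of $L$ belong to $L$. The point of the next lemma is that the set $A$ need not belong to $L$.

\begin{lemma}\label{3:2}
Let $\mu$ be a probability measure on an adequate compactum $L\sub2^\Gamma$. Suppose that $\eta>0$, $8r^2\eta<1$, and that $A\sub\Gamma$ is such that $\mu([\xi])\ge1-\eta$ for all $\xi\in A$. Then there is $\nu\in\cM(L)$ such that $\|\nu\|\le(1-8r^2\eta)^{-1}$ and
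\[\nu(g|L)=g(A)\]
whenever $g\colon2^\Gamma\to\er$ depends on a finite set $u$ of coordinates with $|u\cap A|\le r$.
\end{lemma}

\begin{proof}
Put $L_A=\{X\in L\colon X\sub A\}$. Let $p$ be a polynomial of degree $\le r$ in coordinates from $A$. There is a finite $Y\sub A$ with $|p(Y)|=\|p\|$. Apply Lemma \ref{3:1} to $p|2^Y$ and to the image of $\mu$ under $X\mapsto X\cap Y$. As $L$ is adequate, this image is concentrated on $L_A$, and we get
\[\|p\|\le\sup_{L_A}|p|+8r^2\eta\|p\|.\]
Consequently, $|p(A)|\le(1-8r^2\eta)^{-1}\sup_{L_A}|p|$. By the Hahn--Banach theorem there is $\nu\in\cM(L_A)$ of norm at most $(1-8r^2\eta)^{-1}$ such that $\nu(p)=p(A)$ for all such $p$.

If $g$ is as in the statement then $p(X)=g(X\cap A)$ is one of these polynomials, and $p=g$ on $L_A\cup\{A\}$.
\end{proof}

\section{Adequate compacta}\label{sec:4}

\begin{thm}\label{4:1}
An adequate compactum $L$ is a smooth remainder if and only if it is approximable. If it is, then for every $\eps>0$ there is a zerodimensional compactification of $\omega$ with remainder $L$ which admits an extension operator of norm $<1+\eps$.
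\end{thm}

We first construct the compactification. Its isolated points are finite approximations to points of $L$, in the spirit of Bell \cite{Be80}. Separating the coordinates by a sequence of finite partitions is a device used, for another purpose, in \cite[Section 3]{APR14}.

\begin{lemma}\label{4:2}
Let $L\sub2^\Gamma$ be adequate, where $|\Gamma|\le\fc$. Suppose that sets $\Gamma(n,r)\sub\Gamma$, for $n\in\omega$ and $r\ge1$, satisfy
\begin{enumerate}[(i)]
\item if $s\sub\Gamma(n,r)$ and $|s|\le r$ then $s\in L$;
\item if $s\in L$ and $|s|\le r$ then $s\sub\Gamma(n,r)$ for some $n$.
\end{enumerate}
Then there are a zerodimensional compactification $\gamma\omega$ with remainder $L$ and sets $A_k\sub\Gamma(n_k,r_k)$, $k\in\omega$, such that
\begin{enumerate}[(a)]
\item for every finite $u\sub\Gamma$ we have $|A_k\cap u|\le r_k$ for almost all $k$;
\item the map $\Phi\colon\gamma\omega\to2^\Gamma$ which is the identity on $L$ and sends $k$ to $A_k$ is continuous.
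\end{enumerate}
\end{lemma}

\begin{proof}
We can assume that $\Gamma\sub2^\omega$. Enumerate without repetitions, as $(l_k,n_k,r_k,S_k)$, all quadruples $(l,n,r,S)$ such that $n\le l$, $1\le r\le l$, and $S$ is a set of at most $r$ binary sequences of length $l$. Note that $l_k\to\infty$. Put
\[A_k=\{\xi\in\Gamma(n_k,r_k)\colon\xi|l_k\in S_k\}.\]
If $u$ is finite then $\xi\mapsto\xi|l_k$ is injective on $u$ for almost all $k$, which gives (a).

We check that $L$ is the set of cluster points of the sequence $(A_k)_k$. If $X\notin L$ then, since $L$ is closed, some finite $s\sub X$ is not in $L$. By (a) and (i) we have $A_k\cap s\in L$ for almost all $k$, so the neighbourhood $[s]$ of $X$ contains $A_k$ only for finitely many $k$.
Now let $X\in L$ and let $u\sub\Gamma$ be finite. Put $s=X\cap u$ and $r=|s|+1$, and take $n$ with $s\sub\Gamma(n,r)$. For every large $l$ the quadruple $(l,n,r,\{\xi|l\colon\xi\in s\})$ is on our list, and the corresponding set satisfies $A_k\cap u=s$. Thus $X$ is a cluster point.

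It follows that
\[\gamma\omega=(L\times\{0\})\cup\{(A_k,2^{-k})\colon k\in\omega\}\sub2^\Gamma\times[0,1]\]
is a zerodimensional compact space in which the points $(A_k,2^{-k})$ are isolated and form a dense set. The map $\Phi$ is the first projection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{4:1}]
One implication is in Lemma \ref{2:3}. Let $(\mu_n)_n$ witness that $L\sub2^\Gamma$ is approximable. We can assume that $\Gamma=\bigcup L$. Then $L$ contains all singletons, so the coordinate functions are distinct elements of $C(L)$, and $|\Gamma|\le\fc$ by Lemma \ref{2:2}.

Take $0<\delta<1$ with $(1-\delta)^{-1}<1+\eps$, and put
\[\eta_r=\frac{\delta}{8r^2},\qquad\Gamma(n,r)=\{\xi\in\Gamma\colon\mu_n([\xi])\ge1-\eta_r\}.\]
If $s\sub\Gamma(n,r)$ and $|s|\le r$ then $\mu_n([s])\ge1-r\eta_r>0$, so $s\in L$. If $s\in L$ is finite then $[s]\cap L$ is nonempty and open, so $\mu_n([s])\ge1-\eta_r$ for some $n$. Hence Lemma \ref{4:2} applies; take $\gamma\omega$, $A_k$ and $\Phi$ from it.

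Let $\nu_k\in\cM(L)$ be given by Lemma \ref{3:2} for $\mu_{n_k}$, $A_k$, $r_k$ and $\eta_{r_k}$, so that $\|\nu_k\|\le(1-\delta)^{-1}$. For $f\in C(L)$ define a bounded function $Ef$ on $\gamma\omega$ by
\[Ef|L=f,\qquad Ef(k)=\nu_k(f)\quad\mbox{for }k\in\omega.\]
Then $E$ is linear and $\|Ef\|\le(1-\delta)^{-1}\|f\|$.

Suppose that $f=g|L$, where $g$ depends on finitely many coordinates. By Lemma \ref{4:2}(a) we have $\nu_k(f)=g(A_k)$ for almost all $k$. So $Ef$ differs from $g\circ\Phi$ only at finitely many isolated points, and is therefore continuous. Such functions $f$ are dense in $C(L)$, so $E$ takes values in $C(\gamma\omega)$.
\end{proof}

\section{Smooth remainders and Cantor cubes}\label{sec:5}

\begin{thm}\label{5:1}
For a compact space $K$ the following are equivalent:
\begin{enumerate}[(i)]
\item $C(K)$ is isomorphic to a subspace of $\ell_\infty$;
\item for every $\eps>0$ there is a zerodimensional compactification of $\omega$ which admits an extension operator of norm $<1+\eps$ and whose remainder is coabsolute with $K\times2^\fc$;
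\item $K\times M$ is coabsolute with a smooth remainder for some compact space $M$.
\end{enumerate}
\end{thm}

We shall reduce this to Theorem \ref{4:1}. A family $(U_\xi)_{\xi\in\Gamma}$ of nonempty clopen subsets of $K$ defines the adequate compactum
\[L=\Big\{X\sub\Gamma\colon\bigcap_{\xi\in X}U_\xi\neq\emptyset\Big\},\]
which we call the {\em space of centred subfamilies} of $(U_\xi)_{\xi\in\Gamma}$. Such spaces appear, for instance, in \cite{AMN88} and \cite{APR14}.

\begin{lemma}\label{5:2}
Let $K$ be a zerodimensional compact space of weight $\le\kappa$, where $\kappa$ is infinite. There is a family of nonempty clopen subsets of $K$, indexed by a set of size $\kappa$, whose space of centred subfamilies is an irreducible image of $K\times2^\kappa$.
\end{lemma}

\begin{proof}
List the nonempty clopen sets as $(U_\alpha)_{\alpha<\kappa}$, repeating each of them infinitely often. Let $\Gamma=\kappa\times\omega$, $U_{(\alpha,0)}=U_\alpha$ and $U_{(\alpha,i)}=K$ for $i\ge1$. Writing points of $2^\Gamma$ as $z=(z_\alpha)_{\alpha<\kappa}$ with $z_\alpha\in2^\omega$, we see that the space $L$ of centred subfamilies consists of those $z$ for which $\bigcap\{U_\alpha\colon z_\alpha(0)=1\}\neq\emptyset$.

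Define $\pi\colon K\times(2^\omega)^\kappa\to L$ by
\[\pi(x,y)_\alpha=\begin{cases}y_\alpha&\mbox{if }x\in U_\alpha,\\ 0^\frown y_\alpha&\mbox{if }x\notin U_\alpha,\end{cases}\]
where $0^\frown y_\alpha$ is $y_\alpha$ preceded by $0$. This map is continuous. Given $z\in L$, take $x\in\bigcap\{U_\alpha\colon z_\alpha(0)=1\}$. Then $z_\alpha$ starts with $0$ whenever $x\notin U_\alpha$, so $z=\pi(x,y)$ for some $y$. Thus $\pi$ is onto.

Every nonempty open subset of the domain contains a set
\[W=U\times\{y\colon t_\alpha\sub y_\alpha\mbox{ for }\alpha\in u\},\]
where $u\sub\kappa$ is finite, the $t_\alpha$ are finite sequences, and $U$ is a nonempty clopen set which, for each $\alpha\in u$, is contained in $U_\alpha$ or disjoint from it. Let $t'_\alpha=t_\alpha$ in the first case and $t'_\alpha=0^\frown t_\alpha$ in the second. Choose $\beta\notin u$ with $U_\beta=U$ and put
\[V=\{z\in L\colon z_\beta(0)=1\mbox{ and }t'_\alpha\sub z_\alpha\mbox{ for }\alpha\in u\}.\]
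The open set $V$ is nonempty, for it contains $\pi(x,y)$ whenever $(x,y)\in W$ and $y_\beta(0)=1$. If $\pi(x,y)\in V$ then the condition at $\beta$ gives $x\in U$, and the other conditions give $(x,y)\in W$. Hence $\pi$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{5:1}]
Assume (i) and let $G$ be the Stone space of the algebra of regular open subsets of $K$. By Lemmas \ref{2:2} and \ref{2:3}, $C(G)$ embeds into $\ell_\infty$, so $G$ has weight $\le\fc$. Lemma \ref{5:2} gives an adequate compactum $L$ which is an irreducible image of $G\times2^\fc$. Then $L$ is approximable and coabsolute with $K\times2^\fc$, and (ii) follows from Theorem \ref{4:1}.

Clearly (ii) implies (iii). If (iii) holds then $K\times M$ is approximable, and so is its continuous image $K$, by Lemma \ref{2:3}. This gives (i).
\end{proof}

For a particular $K$ the cardinal $\fc$ in (ii) can be replaced by any infinite $\kappa\le\fc$ which is not smaller than the $\pi$-weight of $K$: take for $G$ the Stone space of a dense subalgebra of size $\le\kappa$.

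We note two further applications of section \ref{sec:4}. The first shows that, under an assumption weaker than CH, a nonseparable smooth remainder can be a Corson compactum. The space is of the kind considered by Argyros, Mercourakis and Negrepontis \cite{AMN88}.

\begin{cor}\label{5:3}
If $[0,1]$ is a union of $\omega_1$ Lebesgue null sets then there is a nonseparable Corson compact smooth remainder.
\end{cor}

\begin{proof}
Write $[0,1]$ as an increasing union of null sets $N_\alpha$, $\alpha<\omega_1$, and choose closed sets $F_\alpha\sub[0,1]\sm N_\alpha$ of positive measure. The Stone space $S$ of the Lebesgue measure algebra is approximable, by the Lebesgue density theorem. Let $L$ be the space of centred subfamilies of the clopen sets $\wh{F_\alpha}\sub S$. It is the image of $S\times2^{\omega_1}$ under $(x,Y)\mapsto\{\alpha\in Y\colon x\in\wh{F_\alpha}\}$, so it is a smooth remainder by Lemma \ref{2:3} and Theorem \ref{4:1}.

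If $X\in L$ then the sets $F_\alpha$, $\alpha\in X$, have a common point, so $X$ is countable. Thus $L$ is Corson compact, and each countable subset of $L$ misses one of the nonempty open sets $[\alpha]\cap L$.
\end{proof}

By \cite[Section 5]{DP17}, the space $S$ is not a smooth remainder. Under CH it is a remainder of $\omega$, but consistently it is not, see Dow and Hart \cite{DH00}. Here is a substitute that exists in ZFC.

\begin{cor}\label{5:4}
There is a compactification of $\omega$ whose remainder carries a strictly positive measure and is not homeomorphic to the remainder of any smooth compactification.
\end{cor}

\begin{proof}
Let $K$ be the Stone space of the measure algebra of $2^\fc$, and take $(U_\xi)_{\xi\in\Gamma}$ and $L$ from Lemma \ref{5:2} with $\kappa=\fc$. Being a continuous image of $K\times2^\fc$, the space $L$ carries a strictly positive measure. By Rosenthal \cite[Theorem 3.1]{Ro70}, $L_\infty(\mu)^*$ is not weak$^*$ separable when $\mu$ has uncountable type. So $K$ is not approximable, and $L$ is not a smooth remainder by Theorem \ref{5:1}.

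Dow and Stepr\=ans \cite{DS94} proved that, for every $r$, the nonempty clopen subsets of $K$ can be divided into families $\cC(n,r)$, $n\in\omega$, such that any $r$ members of one family intersect. Let $\Gamma(n,r)$ consist of those $\xi$ for which $U_\xi$ contains a member of $\cC(n,r)$. These sets satisfy the assumptions of Lemma \ref{4:2}, so $L$ is a remainder of $\omega$.
\end{proof}

\section{Measures of large type}\label{sec:6}

\begin{thm}\label{6:1}
There is a smooth remainder $L$ such that every measure on $L$ of Maharam type $<\fc$ has nowhere dense support. In particular, all countable subsets of $L$ are nowhere dense.
\end{thm}

We shall construct an approximable space $H$ with this property and then apply the results above. The first ZFC example of an approximable space without a strictly positive measure of countable type is that of \cite{DzP08}, which also uses infinite products of sets of large measure. Our variant is designed to serve in section \ref{sec:7} as well.

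Let $\lambda$ be the usual measure on $2^\fc$. We begin with a standard representation of its measure algebra by densities; part (ii) below is a form of Buck's additive property \cite{Bu53}.

\begin{lemma}\label{6:2}
There are a countable set $\Omega$, an algebra $\fD$ of its subsets and a homomorphism $A\mapsto A^\bullet$ of $\fD$ onto the measure algebra of $\lambda$ such that
\begin{enumerate}[(i)]
\item every finite set $A\sub\Omega$ belongs to $\fD$ and satisfies $A^\bullet=0$;
\item for every sequence of sets $A_k\in\fD$ there is $A\in\fD$ such that $A^\bullet=\sup_kA_k^\bullet$ and $A_k\sub^*A$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega_m$ be the set of functions $\{0,1\}^m\to\{0,1\}$ and let $\Omega=\bigcup_m\Omega_m$. For $A\sub\Omega$ put $d_m(A)=|A\cap\Omega_m|/|\Omega_m|$ and $d^*(A)=\limsup_md_m(A)$. Let $\cZ$ be the ideal of sets with $d^*(A)=0$.

The pseudometric $d^*(A\btu B)$ is complete. Indeed, suppose that $d^*(A_k\btu A_{k+1})<2^{-k}$ for all $k$, and choose $m_0<m_1<\ldots$ such that $d_m(A_k\btu A_{k+1})<2^{-k}$ for $m\ge m_k$. A set $A$ that agrees with $A_k$ on $\Omega_m$ whenever $m_k\le m<m_{k+1}$ satisfies $d^*(A\btu A_k)\le2^{1-k}$.

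For $\xi\in2^\omega$ put $I_\xi=\bigcup_m\{\varphi\in\Omega_m\colon\varphi(\xi|m)=1\}$. Any finitely many of these sets are $d_m$-independent and of measure $1/2$ for all large $m$. Let $\fD$ be the $d^*$-closure of the algebra they generate. Then $\fD$ is an algebra containing $\cZ$, and $\lim_md_m$ exists on $\fD$. The quotient $\fD/\cZ$ is the metric completion of a copy of the algebra of clopen subsets of $2^\fc$ with the measure $\lambda$, so it is the measure algebra of $\lambda$.

For (ii) take $B\in\fD$ with $B^\bullet=\sup_kA_k^\bullet$ and put $Z_k=\bigcup_{i\le k}A_i\sm B\in\cZ$. Choose $m_0<m_1<\ldots$ with $d_m(Z_k)<2^{-k}$ for $m\ge m_k$. Then $Z=\bigcup_k\big(Z_k\sm\bigcup_{m<m_k}\Omega_m\big)$ is in $\cZ$, and $A=B\cup Z$ is as required.
\end{proof}

We write $d(A)=\lambda(A^\bullet)$ for $A\in\fD$, and keep the notation $I_\xi$ for the sets representing the coordinates of $2^\fc$. Recall that every element of $L_1(\lambda)$ depends on countably many coordinates.

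\begin{lemma}\label{6:3}
Let $\theta_k$, $k\in\omega$, be finitely additive measures on $\fD$ vanishing on finite sets, and let $\eps>0$. There are $Z\in\fD$ with $d(Z)\le\eps$ and nonnegative $h_k\in L_1(\lambda)$ such that
\[\theta_k(A\sm Z)=\int_{A^\bullet}h_k\,{\rm d}\lambda\quad\mbox{for all }A\in\fD\mbox{ and }k\in\omega.\]
\end{lemma}

\begin{proof}
The Lebesgue decomposition on $\ult(\fD)$ gives $\theta_k=\theta_k^a+\theta_k^s$, with $\theta^a_k$ absolutely continuous and $\theta_k^s$ singular with respect to $d$. Choose $A_{k,i}\in\fD$ such that $\theta_k^s(\Omega\sm A_{k,i})<2^{-i}$ and $\sum_{k,i}d(A_{k,i})\le\eps$. By Lemma \ref{6:2}(ii) there is $Z\in\fD$ with $d(Z)\le\eps$ which almost contains every $A_{k,i}$. Since $\theta^s_k$ vanishes on finite sets, $\theta_k^s(\Omega\sm Z)=0$. Hence $\theta_k(A\sm Z)=\theta_k^a(A\sm Z)$ tends to $0$ as $d(A)\to0$. This set function therefore defines a countably additive measure on the measure algebra of $\lambda$, and $h_k$ is its Radon--Nikodym derivative.
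\end{proof}

By a {\em box} we mean a set $q=\prod_nq_n\sub\Omega^\omega$, where the sets $q_n\in\fD$ are nonempty and there is $0<t<1$ such that $d(\Omega\sm q_n)\le t^n$ for almost all $n$. Let $\fB$ be the algebra of subsets of $\Omega^\omega$ generated by boxes, and let
\[H=\ult(\fB).\]
For $A\in\fD$ put $[n,A]=\{x\in\Omega^\omega\colon x(n)\in A\}$. The intersection of two boxes is a box or is empty, and the complement of a box $q$ is the union of the sets $[n,\Omega\sm q_n]$. Thus every element of $\fB$ is a union of boxes.

We identify elements of $\fB$ with clopen subsets of $H$. The last observation shows that boxes form a $\pi$-base of $H$. We shall use the following open subsets of $H$, where the unions are taken in $H$:
\[P_n=\bigcup_{i\in\Omega}[n,\{i\}],\qquad R_j=\bigcup_{n\ge j}P_n.\]
A point $y\in H$ determines ultrafilters $y_n=\{A\in\fD\colon y\in[n,A]\}$ on $\fD$, and $y\in P_n$ means that $y_n$ is principal.

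\begin{lemma}\label{6:4}
The space $H$ is approximable.
\end{lemma}

\begin{proof}
Regard $\Omega$ as a dense subset of $\ult(\fD)$. The closure of a box $q\sub\Omega^\omega$ in $\ult(\fD)^\omega$ is $\ol q=\prod_n\wh{q_n}$. So closure commutes with finite intersections of boxes, as it does with finite unions. Hence every inclusion $q^1\cap\ldots\cap q^k\sub p^1\cup\ldots\cup p^l$ between boxes also holds for their closures. By Sikorski's criterion \cite[Section 5]{Ko89}, the map $q\mapsto\ol q$ extends to a homomorphism of $\fB$ into the product $\sigma$-algebra of $\ult(\fD)^\omega$.

For $\sigma\in\Omega^m$ consider the product of the Dirac measures at $\sigma(n)$, for $n<m$, and of copies of $d$ on the remaining coordinates. It pulls back to a probability measure $\mu_\sigma$ on $H$. If $\sigma\in\prod_{n<m}q_n$ then $\mu_\sigma(q)=\prod_{n\ge m}d(q_n)$, and this tends to $1$ as $m\to\infty$.
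\end{proof}

\begin{lemma}\label{6:5}
If $\mu$ is a measure on $H$ of type $<\fc$ then every box contains a $\mu$-null box.
\end{lemma}

\begin{proof}
Fix $n$ and apply Lemma \ref{6:3} to $\theta(A)=\mu([n,A]\sm P_n)$, obtaining a set $Z_n$ with $d(Z_n)\le2^{-n}$ and a function $h$. For distinct coordinates $\xi,\zeta$ outside a countable set on which $h$ depends,
\[\mu([n,I_\xi]\btu[n,I_\zeta])\ge\frac12\int h\,{\rm d}\lambda.\]
As $\mu$ has type $<\fc$, we get $h=0$, that is $\mu([n,\Omega\sm Z_n]\sm P_n)=0$. After adding a finite set to $Z_n$ we therefore have $\mu([n,\Omega\sm Z_n])<2^{-n}$.

Given a box $q$, replace $q_n$ by $q_n\sm Z_n$ for all sufficiently large $n$. The resulting box has measure $<2^{-n}$ for all such $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{6:1}]
By Lemma \ref{5:2} there is an irreducible map $\pi$ of $H\times2^\fc$ onto an adequate compactum $L$. By Lemmas \ref{6:4} and \ref{2:3} and Theorem \ref{4:1}, $L$ is a smooth remainder.

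Let $\mu$ be a nonzero measure on $L$ of type $<\fc$. Using $\pi$, regard the clopen algebra of $L$ as a subalgebra of that of $H\times2^\fc$. Its canonical homomorphism into the measure algebra of $\mu$, which is complete, extends to the larger algebra by Sikorski's theorem \cite[Section 5]{Ko89}. This defines a measure $\mu'$ on $H\times2^\fc$ of type $<\fc$ whose image is $\mu$. The marginal of $\mu'$ on $H$ also has type $<\fc$.

Let $V\sub L$ be nonempty and open. By Lemma \ref{6:5}, $\pi^{-1}(V)$ contains a nonempty open $\mu'$-null set of the form $q\times O$. That set contains $\pi^{-1}(W)$ for some nonempty open $W\sub L$. Then $W\sub V$ and $\mu(W)=0$, so the support of $\mu$ is nowhere dense. The last assertion follows by considering purely atomic measures.
\end{proof}

\section{The cube and the norm}\label{sec:7}

The approximable space $H$ from section \ref{sec:6} shows that Theorem \ref{5:1} is sharp.

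\begin{thm}\label{7:1}
Let $M$ be a compact space and let $\gamma\omega$ be a compactification whose remainder is coabsolute with $H\times M$.
\begin{enumerate}[(a)]
\item If $M$ has $\pi$-weight $<\fc$ then $\gamma\omega$ is not smooth.
\item Whatever $M$ is, $\gamma\omega$ admits no extension operator of norm $1$.
\end{enumerate}
\end{thm}

We first extract from smoothness a statement about nonnegative measures, which can then be transferred to a coabsolute space.

\begin{lemma}\label{7:2}
Let $L$ be a smooth remainder and put $\delta=1/16$. There are a nonempty open $U\sub L$ and a bounded sequence $(\rho_k)_k$ of measures on $L$ such that
\begin{enumerate}[(i)]
\item for every nonempty open $V\sub U$ we have $\rho_k(L\sm V)<\delta$ for infinitely many $k$;
\item if $W_i,V_i$ are open and $\ol{W_i}\sub V_i\sub U$ for $i=1,\ldots,m$, then for almost all $k$
\[\max_i\rho_k(L\sm W_i)<1/4\quad\mbox{implies}\quad\rho_k\Big(\bigcap_iV_i\Big)>1/2.\]
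\end{enumerate}
\end{lemma}

\begin{proof}
Let $E\colon C(L)\to C(\gamma\omega)$ be an extension operator and define $\nu_k\in\cM(L)$ by $\nu_k(f)=Ef(k)$. For a nonempty open $V\sub L$ and an infinite $N\sub\omega$ write $N\to V$ if all accumulation points of $N$ in $\gamma\omega$ lie in $V$. Such an $N$ exists for every $V$, by the regularity of $\gamma\omega$. Put
\[b(V)=\sup_{N\to V}\limsup_{k\in N}|\nu_k|(V),\qquad b=\inf_Vb(V),\]
and choose $U$ with $b(U)<b+\delta/2$. Let $\rho_k$ be the restriction of $|\nu_k|$ to $U$, and let $T=\{k\colon\nu_k(U)>7/8\}$. We show that the sequence $(\rho_k)_{k\in T}$ is as required.

Given $V\sub U$, take a nonempty open $W$ and a continuous $f\colon L\to[0,1]$ which is $1$ on $W$ and $0$ off $V$. There is $N\to W$ such that $|\nu_k|(W)>b-\delta/2$ for $k\in N$. Since also $N\to U$, for almost all $k\in N$ we have $|\nu_k|(U)<b+\delta/2$, and therefore
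\[|\nu_k(U)-\nu_k(f)|\le\rho_k(L\sm W)<\delta.\]
As $\nu_k(f)=Ef(k)$ tends to $1$ along $N$, almost all $k\in N$ belong to $T$. This proves (i), and shows that $T$ is infinite.

For (ii) take continuous $f_i\colon L\to[0,1]$ equal to $1$ on $W_i$ and $0$ off $V_i$, and let $f=\min_if_i$. If $k\in T$ and $\rho_k(L\sm W_i)<1/4$ then $Ef_i(k)>7/8-1/4=5/8$. The continuous function $Ef-\min_iEf_i$ vanishes on $L$, so it tends to $0$ on $\omega$. Hence almost all $k\in T$ that satisfy the premise of (ii) have $\rho_k(\bigcap_iV_i)\ge\nu_k(f)>1/2$.
\end{proof}

The next lemma provides boxes that lose a part of the mass of given measures: in (i) outside the sets $P_n$, and in (ii) inside them.

\begin{lemma}\label{7:3}
Let $(\rho_k)_k$ be a sequence of measures on $H$ and let $q$ be a box.
\begin{enumerate}[(i)]
\item There are $m\ge1$ and boxes $a^\alpha\sub q$, $\alpha<\fc$, such that for all $k$, all $n\ge m$ and every nonempty finite $s\sub\fc$
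\[\rho_k\Big(\bigcap_{\alpha\in s}a^\alpha\sm P_n\Big)\le(1-2^{-n})^{|s|}\rho_k(H\sm P_n).\]
\item Let $\delta>0$ and suppose that, for every $j$, $\rho_k(R_j)>\delta$ for almost all $k$. Then there is a box $q'\sub q$ such that $\rho_k(H\sm q')>\delta$ for almost all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $m\ge1$ such that $d(q_n)>2^{1-n}$ for $n\ge m$.

(i) For each $n\ge m$ apply Lemma \ref{6:3} to the measures $A\mapsto\rho_k([n,A]\sm P_n)$, obtaining $Z_n$ with $d(Z_n)\le2^{-n}$ and functions $h_{k,n}$. All these functions depend on one countable set of coordinates. Outside that set choose pairwise disjoint $n$-element sets $J(\alpha,n)$, for $\alpha<\fc$, and put $B_{\alpha,n}=\bigcap_{\xi\in J(\alpha,n)}I_\xi$. Define
\[a^\alpha_n=q_n\ \mbox{ for }n<m,\qquad a^\alpha_n=q_n\sm(Z_n\cup B_{\alpha,n})\ \mbox{ for }n\ge m.\]
Then $a^\alpha$ is a box. The left-hand side of the inequality in (i) is at most the integral of $h_{k,n}$ over the complement of $\bigcup_{\alpha\in s}B_{\alpha,n}^\bullet$. By independence this integral equals $(1-2^{-n})^{|s|}\int h_{k,n}\,{\rm d}\lambda$, and $\int h_{k,n}\,{\rm d}\lambda\le\rho_k(H\sm P_n)$.

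(ii) After discarding finitely many $k$, we can find $j_k\ge m$ such that $j_k\to\infty$ and $\rho_k(R_{j_k})>\delta$. Choose finite sets $F_k$ of pairs $(n,i)$, with $n\ge j_k$ and $i\in\Omega$, such that
\[\rho_k\Big(\bigcup_{(n,i)\in F_k}[n,\{i\}]\Big)>\delta.\]
For every $n$ the set $\{i\colon(n,i)\in\bigcup_kF_k\}$ is finite, and it is empty for $n<m$. Removing it from $q_n$ we obtain the required box.
\end{proof}

In the opposite direction, any uncountable family of boxes contains infinitely many that nearly cover a fixed box outside $R_j$.

\begin{lemma}\label{7:4}
Let $p^\alpha$ be boxes indexed by an uncountable set and let $\eta>0$. There are a box $q$ contained in one of them and distinct indices $\alpha_l$, $l\in\omega$, such that for every measure $\rho$ on $H$ and every $j$
\[\liminf_l\rho\big(q\sm(R_j\cup p^{\alpha_l})\big)\le\eta\,\rho(H).\]
\end{lemma}

\begin{proof}
Passing to an uncountable set of indices, we find $0<t<1$ and $m$ such that $d(\Omega\sm p^\alpha_n)\le t^{2n}$ for all $\alpha$ and $n\ge m$. View boxes as points of the compact metrizable space $(2^\Omega)^\omega$. Since there are uncountably many indices, we can choose distinct $\alpha_l$ so that the boxes $p^l=p^{\alpha_l}$ converge to a box $p$ from the family. In particular, each $i\in p_n$ belongs to $p^l_n$ for almost all $l$.

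We regard $\fD$-simple functions on $\Omega$ also as elements of $L_2(\lambda)$. The vectors $(\chi_{\Omega\sm p^l_n})_{n\ge m}$, $l\in\omega$, are bounded in the Hilbert space $\ell_2(L_2(\lambda))$, so we can assume that they converge weakly. By Mazur's theorem, for every $r$ there is a finite convex combination of these vectors, with coefficients $c_{r,l}$ for $l\ge r$, within $t^{2r}$ of the weak limit. For all $n\in\omega$ put
\[g_{r,n}=\sum_{l\ge r}c_{r,l}\,\chi_{\Omega\sm p^l_n}.\]
For $n\ge m$ we have $\|g_{r,n}\|_1\le t^{2n}$ and $\|g_{r+1,n}-g_{r,n}\|_1\le2t^{2r}$. Therefore
\[\big\|\sup_rg_{r,n}\big\|_1\le\sum_{r\le n}\|g_{r,n}\|_1+\sum_{r\ge n}\|g_{r+1,n}-g_{r,n}\|_1\le C_nt^{2n},\]
where the supremum is taken in $L_1(\lambda)$ and $C_n=n+1+2/(1-t^2)$. By Lemma \ref{6:2}(ii) there is $Y_n\in\fD$ such that $d(Y_n)\le C_nt^n$ and
\[\{i\in\Omega\colon g_{r,n}(i)>t^n\}\sub^*Y_n\quad\mbox{for every }r.\]
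Choose $m'\ge m$ so large that $\sum_{n\ge m'}t^n\le\eta$ and that the sets
\[q_n=\Big(p_n\cap\bigcap_{l\le n}p^l_n\Big)\sm Y_n,\qquad n\ge m',\]
are nonempty. For $n<m'$ let $q_n$ be a one-point subset of $p_n$. Since $d(\Omega\sm q_n)\le(n+2)t^{2n}+C_nt^n$ for $n\ge m'$, this defines a box $q\sub p$.

For a fixed $l$ we have $q_n\sub p^l_n$ for almost all $n$. So $q\sm p^l$ is covered by finitely many of the sets $[n,\Omega\sm p^l_n]$. This is an inclusion in $\fB$, so it holds in $H$. Consequently, every point $y\in H$ of the clopen set $q$ satisfies
\[\sum_{l\ge r}c_{r,l}\,\chi_{H\sm p^l}(y)\le\sum_ng_{r,n}(y_n),\]
where $g_{r,n}(y_n)$ is the value of the simple function $g_{r,n}$ at the ultrafilter $y_n$.

Let $y\in q\sm R_j$. If $y_n$ is principal then $n<j$ and $y_n$ is given by a point of $p_n$, so $g_{r,n}(y_n)=0$ for large $r$. If $y_n$ is not principal then $n\ge m'$ and $Y_n\notin y_n$, so $g_{r,n}(y_n)\le t^n$ for all $r$. Hence $\limsup_r\sum_ng_{r,n}(y_n)\le\eta$. Fatou's lemma for bounded functions now gives
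\[\limsup_r\sum_{l\ge r}c_{r,l}\,\rho\big(q\sm(R_j\cup p^l)\big)\le\eta\,\rho(H),\]
and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{7:1}]
Let $L=\gamma\omega\sm\omega$, let $\cO$ be a $\pi$-base of $M$ of minimal size, and take a compact space $G$ with irreducible maps onto $L$ and onto $H\times M$. We identify subsets of $L$, of $H\times M$ and of $H$ with their preimages in $G$. Then every nonempty open subset of $G$ contains a nonempty open subset of $L$, and also a set $q\times O$, where $q$ is a box and $O\in\cO$. Measures on $L$ will be lifted to $G$ without changing notation, and Lemma \ref{7:3} will be applied to their images on $H$.

\medskip
(a) Suppose that $|\cO|<\fc$ and that $\gamma\omega$ is smooth. Take $U$, $(\rho_k)_k$ and $\delta=1/16$ from Lemma \ref{7:2}, and let $C>0$ bound the norms of the $\rho_k$. Choose a box $q^*$ and $O^*\in\cO$ with $q^*\times O^*\sub U$. Let $m$ and $a^\alpha\sub q^*$ be given by Lemma \ref{7:3}(i). For every $\alpha<\fc$ choose open sets $V_\alpha,W_\alpha\sub L$, a box $p^\alpha$ and $O_\alpha\in\cO$ such that
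\[p^\alpha\times O_\alpha\sub W_\alpha\sub\ol{W_\alpha}\sub V_\alpha\sub a^\alpha\times O^*,\]
the closure being taken in $L$. Since $|\cO|<\fc$, there is $O\in\cO$ such that $O_\alpha=O$ for uncountably many $\alpha$. Apply Lemma \ref{7:4} to the corresponding boxes $p^\alpha$ and to $\eta=\delta/C$, obtaining $q$ and $(\alpha_l)_l$. Note that $q\times O\sub U$, and put
\[N=\{k\colon\rho_k(G\sm(q\times O))<\delta\}.\]

If $q'\sub q$ is a box then, by Lemma \ref{7:2}(i), $\rho_k(G\sm(q'\times O))<\delta$ for infinitely many $k$. These $k$ belong to $N$ and satisfy $\rho_k(H\sm q')<\delta$. Thus the conclusion of Lemma \ref{7:3}(ii) fails for the sequence $(\rho_k)_{k\in N}$, so there is $j$ for which the set
\[N'=\{k\in N\colon\rho_k(R_j)\le\delta\}\]
is infinite. Let $\rho$ be a weak$^*$ cluster point of the images on $H$ of the measures $\rho_k$, $k\in N'$. Then $\rho(H)\le C$, and $\rho(R_j)\le\delta$ because $R_j$ is open. By the choice of $q$ we have $\rho(q\sm p^{\alpha_l})<3\delta$ for infinitely many $l$.

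Put $n=\max(j,m)$ and take a finite set $s$ of such indices $\alpha_l$, nonempty and so large that $C(1-2^{-n})^{|s|}<\delta$. The sets $q\sm p^\alpha$ are clopen, so infinitely many $k\in N'$ satisfy $\rho_k(q\sm p^\alpha)<3\delta$ for all $\alpha\in s$. For these $k$ and all $\alpha\in s$
\[\rho_k(L\sm W_\alpha)\le\rho_k(G\sm(q\times O))+\rho_k(q\sm p^\alpha)<4\delta=1/4.\]
By Lemma \ref{7:2}(ii) one of them satisfies $\rho_k(\bigcap_{\alpha\in s}V_\alpha)>1/2$. On the other hand, since $P_n\sub R_j$,
\[\rho_k\Big(\bigcap_{\alpha\in s}V_\alpha\Big)\le\rho_k\Big(\bigcap_{\alpha\in s}a^\alpha\Big)\le\rho_k(P_n)+C(1-2^{-n})^{|s|}<2\delta,\]
a contradiction.

\medskip
(b) Suppose that $E$ is an extension operator of norm $1$. Let $\nu_k(f)=Ef(k)$ and $\rho_k=|\nu_k|$, so that $\rho_k(G)\le1$. Take $m$ and $a=a^0$ from Lemma \ref{7:3}(i), applied to the box $\Omega^\omega$. Choose a continuous $f\colon L\to[0,1]$ which vanishes off $a$ and equals $1$ on a nonempty open set $W\sub L$. The set $N=\{k\colon Ef(k)>1/2\}$ is infinite.

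Let $g=\min(2f,1)$. The function $Eg-\min(2Ef,1)$ vanishes on $L$, so $\nu_k(g)\to1$ along $N$. Therefore $\rho_k(a)\to1$ and $\rho_k(H\sm a)\to0$ along $N$. By the choice of $a$,
\[2^{-n}\rho_k(H\sm P_n)\le\rho_k(H\sm a)\quad\mbox{for }n\ge m.\]
It follows that $\rho_k(R_j)\to1$ along $N$ for every $j$. Take a box $q$ and $O\in\cO$ with $q\times O\sub W$. Lemma \ref{7:3}(ii) gives a box $q'\sub q$ such that $\rho_k(q')<1/2$ for almost all $k\in N$.

Finally, choose a continuous $h\colon L\to[0,1]$ which vanishes off $q'\times O$ and equals $1$ at some point $x\in L$. Then $x\in W$, so the set where both $Ef$ and $Eh$ exceed $1/2$ is a neighbourhood of $x$ in $\gamma\omega$. It contains infinitely many $k\in\omega$. These belong to $N$ and satisfy $\rho_k(q')\ge\nu_k(h)>1/2$, a contradiction.
\end{proof}

Taking for $M$ a single point, we see that $H$ is not coabsolute with any smooth remainder, although $C(H)$ embeds into $\ell_\infty$. This also explains why Theorem \ref{5:1} speaks of coabsolute spaces.

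\begin{cor}\label{7:5}
There is no compact space $M$ such that $H\times M$ is a smooth remainder.
\end{cor}

\begin{proof}
It is enough to check that a continuous image of a smooth remainder is a smooth remainder. Let $E\colon C(L)\to C(\gamma\omega)$ be an extension operator and let $\varphi\colon L\to L'$ be a continuous surjection. Collapsing the fibres of $\varphi$ in $\gamma\omega$ gives a compactification of $\omega$ with remainder $L'$. For $f\in C(L')$ the function $E(f\circ\varphi)$ is constant on these fibres, so $f\mapsto E(f\circ\varphi)$ defines an extension operator for the new compactification.
\end{proof}

\end{document}
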